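\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}
\title{Necessary and sufficient conditions for relaxation of two-state systems with arbitrary waiting times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-state systems whose elements switch after independent waiting times with arbitrary probability densities. When the mean switching cycle is infinite, we find an explicit condition on the two waiting time tails that is necessary and sufficient for the relaxation function to have a limit. No regularity of the tails is assumed. The quantity entering this condition also bounds the residual oscillations from above and below. In particular, the system becomes completely polarized if and only if one truncated mean waiting time is negligible compared with the other, whereas a partially polarized final state predicted by the Laplace transform need not exist. We also determine when the slow and superslow relaxation laws are valid. For biased systems this gives a sharp threshold at which one tail is the square of the other.
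\end{abstract}

\noindent PACS numbers: 05.40.Fb, 02.50.Ey, 76.20.+q

\section{Introduction}
\label{Intr}

When a field that has kept a system polarized is removed, the subsequent time dependence of the polarization reflects the microscopic dynamics \cite{Datt}. In many magnetic and dielectric materials this dynamics can be modeled as random switching of independent elements between two states. Exponential waiting times then give exponential relaxation. Broadly distributed waiting times produce long memory, and two questions arise: whether the system approaches a final state at all, and how fast it does so.

Denisov and Bystrik \cite{DB} treated this model as a continuous-time random walk and found the Laplace transform of the relaxation function. For unbiased systems, in which both states have the same waiting time density, they deduced slow and superslow laws for two classes of densities with regularly varying tails. Biased systems with such tails were considered in Ref.~\cite{BD}, and related quantities in Refs.~\cite{GoLu,Aki}. The passage from the Laplace transform to long times in Ref.~\cite{DB} uses a Tauberian theorem, which presupposes that the relaxation function is ultimately monotone.

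In probability theory the model is known as the alternating renewal process. For finite mean waiting times its final state is classical \cite{Fel}. For infinite means, limit theorems have been obtained under regular variation \cite{MiYa}. The underlying renewal theorems \cite{GaLa,Eri70,AnAt}, including the necessary and sufficient condition of Caravenna and Doney \cite{CaDo}, also require regular variation. Their extensions concern slowly varying tails with locally regular probabilities \cite{AlBe} and the semistable case \cite{KeTe}. To our knowledge, no criterion for the existence of the final state has been available for general waiting times. The main result of this paper, Eqs.~(\ref{main}) and (\ref{crit}), is such a criterion.

Section~\ref{Model} contains the model, the derivation of the criterion and its special cases, including a system that never relaxes although its Laplace transform has a limit. Section~\ref{Laws} deals with the speed of relaxation. There we construct biased systems with arbitrarily heavy tails and exactly exponential relaxation, and we find necessary and sufficient conditions for the unbiased and biased asymptotic laws. Section~\ref{Concl} collects the conclusions.

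\section{Dichotomous model and its final state}
\label{Model}

\subsection{Model description}

The state of an element is a process $f(t)=\pm1$ with $f(0)=1$. It changes sign after independent waiting times $\tau_1,\tau_2,\ldots$, whose density is $p^{+}(\tau)$ for odd indices (up state) and $p^{-}(\tau)$ for even indices (down state). The relaxation function is the average $\mu(t)=\langle f(t)\rangle$. We introduce the exceedance probabilities and the truncated means,
\begin{equation}
 V_\pm(t)=\int_t^\infty d\tau\,p^\pm(\tau),\qquad
 m_\pm(t)=\int_0^t d\tau\,V_\pm(\tau)\qquad(t\ge0).
\end{equation}
All functions are set to zero at negative arguments. A star denotes convolution, and a subscript $s$ denotes the Laplace transform.

A full cycle has duration $\tau_1+\tau_2$, density $q=p^+*p^-$ and exceedance probability $Q(t)\ge V_\pm(t)$. We put
\begin{equation}
 m(t)=\int_0^t d\tau\,Q(\tau)=\langle\min(\tau_1+\tau_2,t)\rangle,
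 \qquad \phi(t)=\frac{m(t)}{t}.
\end{equation}
Both functions are continuous, $m$ is nondecreasing, and $\phi\ge Q$ is nonincreasing and tends to zero.

Let $S_n=\tau_1+\dots+\tau_{2n}$ and $S_0=0$. The renewal measure is $U(A)=\sum_{n\ge0}\Pr\{S_n\in A\}$, and we write $U(y)=U([0,y])$. Exactly one cycle is in progress at any time $t\ge0$, so
\begin{equation}
 (Q*U)(t)=\int_0^\infty dy\,q(y)\,U\big((t-y,t]\big)=1.
 \label{one}
\end{equation}
We also use the bounds
\begin{equation}
 U([x,x+y])\le U(y)\le\frac{2}{\phi(y)},
 \label{Eri}
\end{equation}
which hold for every cycle distribution, all $x$ and all $y>0$. The first follows by restarting the sequence $S_n$ at its first visit to the interval. The second is Erickson's inequality \cite{Eri73}.

The element is up at time $t$ if $S_n\le t<S_n+\tau_{2n+1}$ for some $n$. Hence the probability of the up state is $P_+=V_+*U$, and
\begin{equation}
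 \mu(t)=2(V_+*U)(t)-1,\qquad
 s\mu_s=\frac{2(1-p_s^+)}{1-p_s^+p_s^-}-1.
 \label{mu}
\end{equation}
The second formula is the Laplace representation of Ref.~\cite{DB}. If both means $\bar\tau_\pm=m_\pm(\infty)$ are finite, the key renewal theorem \cite{Fel} gives $\mu(\infty)=(\bar\tau_+-\bar\tau_-)/(\bar\tau_++\bar\tau_-)$. In the rest of this section we therefore assume that $m(\infty)=\infty$. Nothing else is assumed about $p^\pm$.

\subsection{General results}

Let $\nu\in[-1,1]$ be a candidate for the final value of $\mu(t)$. Our aim is to estimate the long-time deviation of $\mu(t)$ from $\nu$, from both sides, in terms of
\begin{equation}
 \eta=\limsup_{y\to\infty}\ \sup_{x\ge0}\
 \frac{\big|\int_x^{x+y}dt\,[(1-\nu)V_+(t)-(1+\nu)V_-(t)]\big|}
 {m_+(y)+m_-(y)}.
 \label{eta}
\end{equation}
This number lies in $[0,2]$. The lower estimate is direct. For the upper one we divide the time axis into scales, show that on average only a bounded number of them contribute, and then estimate each contribution.

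\subsubsection{Lower estimate}

Let $T$ be one of the functions $V_\pm,Q$. The difference $T(z)-T(z-y)$ has modulus at most 1, and the integral of its modulus over $z$ is $2\int_0^y dz\,T(z)$. Therefore, for any bounded function $h$ and any $A>0$,
\begin{equation}
 |(h*T)(x+y)-(h*T)(x)|\le A\sup|h|
 +2\sup_{z\ge A}|h(z)|\int_0^y dz\,T(z).
 \label{incr}
\end{equation}
Comparison of Laplace transforms shows that $(V_-*V_+)(x)=\int_0^x dt\,(V_++V_--Q)$. We apply (\ref{incr}) with $h=V_-$ and $T=V_+$, and let first $y$ and then $A$ tend to infinity. It follows that the integrals of $V_++V_--Q$ over intervals of length $y$ are uniformly $o(m_+(y)+m_-(y))$. Consequently $m\sim m_++m_-$, and
\begin{equation}
 \eta=\limsup_{y\to\infty}\frac1{m(y)}\sup_{x\ge0}
 \bigg|\int_x^{x+y}dt\,w(t)\bigg|,\qquad w=2V_+-(1+\nu)Q.
 \label{eta2}
\end{equation}
By (\ref{one}) and (\ref{mu}), the deviation $F(t)=\mu(t)-\nu$ satisfies
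\begin{equation}
 F=w*U,\qquad (F*Q)(x)=\int_0^x dt\,w(t).
 \label{F}
\end{equation}
Using (\ref{incr}) again, now with $h=F$ and $T=Q$, we obtain
\begin{equation}
 \eta\le2\limsup_{t\to\infty}|\mu(t)-\nu|.
 \label{lower}
\end{equation}

\subsubsection{Number of visited scales}

For $x>4a>0$, let $E$ be the event that some $S_n$ lies in $[x-a,x]$, and let $H=H(x,a)$ be its probability. To estimate $H$, fix $y\in(4a,x]$. Denote by $N_1$ and $N_2$ the numbers of points $S_n$ in $[0,y/2]$ and in $[x-a,x+a]$, respectively. Since $y/2<x-a$, the value of $N_1$ is known at the first visit to $[x-a,x]$. Restarting at that visit gives
\begin{equation}
 \langle N_1N_2\rangle\ge U(a)\langle N_1\mathbf 1_E\rangle.
 \label{pair1}
\end{equation}
On the other hand, $\langle N_1N_2\rangle$ is the $U\times U$ measure of the pairs $(u,v)$ with $u\le y/2$ and $|u+v-x|\le a$. For these pairs $v\in(x+a-y,x+a]$, because $2a+y/2<y$. At fixed $v$ the admissible $u$ have measure at most $2U(a)$ by (\ref{Eri}). Thus
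\begin{equation}
 \langle N_1N_2\rangle\le2U(a)\,U\big((x+a-y,x+a]\big).
 \label{pair2}
\end{equation}
Markov's inequality for cycles truncated at $y/2$ gives $\Pr\{S_n>y/2\}\le n\phi(y/2)\le2n\phi(y)$, so that
\begin{equation}
 \langle N_1\mathbf 1_E\rangle\ge\sum_{n\ge0}\max\{H-2n\phi(y),0\}
 \ge\frac{H^2}{4\phi(y)}.
\end{equation}
The last three inequalities show that $U((x+a-y,x+a])\ge H^2/[8\phi(y)]$. Inserting this into (\ref{one}) at $t=x+a$, we find
\begin{equation}
 H(x,a)^2\,J(4a,x)\le8,\qquad
 J(a,b)=\int_a^b dy\,\frac{q(y)}{\phi(y)}.
 \label{hit}
\end{equation}
Integrals of the form $J$ appear in Erickson's work \cite{Eri73}.

We next choose scales over which $J$ grows steadily. The construction is the discretization of concave functions used in interpolation theory \cite{BrKr}. Put $y_0=1$, and let $y_{k+1}$ be the smallest number for which
\begin{equation}
 m(y_{k+1})\ge\tfrac32\,m(y_k)\quad\text{and}\quad
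 \phi(y_{k+1})\le\tfrac23\,\phi(y_k).
 \label{scales}
\end{equation}
It exists because $m\to\infty$ and $\phi\to0$. By continuity, at least one of these relations is an equality. Since $y=m(y)/\phi(y)$, we have $y_{k+1}\ge9y_k/4$ and $y_{k+2}>4y_k$. We call $B_k=[y_k,y_{k+1})$ the $k$th scale.

Take $a=y_k$, $b=y_{k+4}$, $c=y_{k+8}$, and consider
\begin{equation}
 \psi(y)=\min(y,b)-\min(y,a)-\frac bc\min(y,c).
\end{equation}
This function is nonpositive outside $(a,c)$. Moreover $\psi(y)\le\min(y,b)\le m(b)/\phi(y)$, by monotonicity of $m$ when $y\le b$ and of $\phi$ when $y>b$. Integration against $q$ yields
\begin{equation}
 J(y_k,y_{k+8})\ge1-\frac{m(a)}{m(b)}-\frac{\phi(c)}{\phi(b)}
 \ge1-2\Big(\frac23\Big)^4>\frac12.
\end{equation}
Together with (\ref{hit}), this gives for every integer $j\ge1$
\begin{equation}
 H(x,y_k)\le\frac4{\sqrt j}\qquad\text{if }x\ge y_{k+8j+2}.
 \label{hit2}
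\end{equation}

Let $\pi_k(t)$ be the probability that the decreasing sequence $t-S_n$ visits $B_k$. The sum $\sum_k\pi_k(t)$ is the mean number of visited scales. Let $Z$ be its supremum over $t$ in a bounded interval $[0,t_0]$; clearly $Z<\infty$. Suppose that $t\in B_k$. The sequence visits at most 515 scales with indices $k-514$ or greater. The remaining scales, if there are any, lie in $[0,y_{k-514}]$. By (\ref{hit2}) with $j=64$, this interval is entered with probability at most $1/2$, and the sequence then starts afresh. Hence $Z\le515+Z/2$. Since $t_0$ is arbitrary,
\begin{equation}
 \sum_{k\ge0}\pi_k(t)\le1030
 \label{visits}
\end{equation}
for all $t$, whatever the waiting time densities are.

\subsubsection{Contribution of a single scale}

For an interval $I=[a,b)$ with $a\ge0$, put $w_I=w\mathbf 1_I$ and $F_I=w_I*U$. Because $|w|\le2$, the norm $\|F_I\|=\sup_x|F_I(x)|$ is at most $2U(b)$. We have $F_I(t)=\langle\sum_n w_I(t-S_n)\rangle$. Restarting at the first visit to $I$ shows that
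\begin{equation}
 |F_I(t)|\le\Pr\{t-S_n\in I\text{ for some }n\}\,\sup_{x\in I}|F_I(x)|.
 \label{restart}
\end{equation}
In particular, $\|F_I\|=\sup_{x\in I}|F_I(x)|$.

From now on $a>0$. On the positive axis, $w$ is the difference of two nonnegative nonincreasing functions, each at most $2Q\le2\phi$. The total variation of $w_I$, including its jumps at $a$ and $b$, is therefore at most $8\phi(a)$. Since
\[
 F_I(x)-F_I(x-u)=\int dw_I(z)\,U\big((x-z-u,x-z]\big),
\]
the bounds (\ref{Eri}) give
\begin{equation}
 |F_I(x)-F_I(x-u)|\le16\,\frac{\phi(a)}{\phi(y)}\qquad(0\le u\le y).
 \label{shift}
\end{equation}

Assume that $\eta<1$ and fix $\epsilon\in(\eta,1)$. There is $y_*$ such that, for every $y\ge y_*$ and every interval $A$ of length at most $y$,
\begin{equation}
 \bigg|\int_A dt\,w(t)\bigg|\le\epsilon\,m(y).
 \label{small}
\end{equation}
For sufficiently long intervals this follows from (\ref{eta2}) and the monotonicity of $m$. For intervals of bounded length it follows from $|w|\le2$ and $m(\infty)=\infty$. We apply (\ref{small}) to two kinds of intervals $I=[a,b)$ with large $a$.

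Suppose first that $\phi(a)\le2\phi(b)$. Choose $y$ so that $\phi(y)=\phi(a)/\sqrt\epsilon$. For large $a$ this is possible, and $y_*\le y<a$. By (\ref{small}), the moving average $\bar w(z)=y^{-1}\int_{z-y}^z dt\,w_I(t)$ satisfies $|\bar w|\le\epsilon\phi(y)=\sqrt\epsilon\,\phi(a)$. It vanishes outside $[a,b+y]$, an interval of length at most $b$. Hence $|\bar w*U|\le\sqrt\epsilon\,\phi(a)U(b)\le4\sqrt\epsilon$. By (\ref{shift}), $\bar w*U$ differs from $F_I$ by at most $16\sqrt\epsilon$. Thus
\begin{equation}
 \|F_I\|\le20\sqrt\epsilon.
 \label{kind1}
\end{equation}

Suppose next that $m(b)\le3m(y)/2$ for some $y\le a$. For $x\in I$, Eq.~(\ref{one}) gives
\begin{equation}
 \int_0^x du\,Q(u)F_I(x-u)=\int_a^x dt\,w(t).
\end{equation}
We split the left side at $u=y$, and for $u\le y$ we replace $F_I(x-u)$ by $F_I(x)$ with the error (\ref{shift}). Using also (\ref{small}), we get
\begin{equation}
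 m(y)|F_I(x)|\le\epsilon\,m(b)+16\,m(y)\frac{\phi(a)}{\phi(y)}
 +[m(b)-m(y)]\,\|F_I\|.
\end{equation}
The last term is at most $m(y)\|F_I\|/2$. Taking the supremum over $x\in I$, we obtain
\begin{equation}
 \|F_I\|\le3\epsilon+32\,\frac{\phi(a)}{\phi(y)}.
 \label{kind2}
\end{equation}

Now let $\ell=\lceil\log_2(1/\epsilon)\rceil$. Cut $B_k$ at those of the points defined by $\phi=2^{-j}\phi(y_k)$, $j=1,\dots,\ell$, that lie in $B_k$. This produces at most $\ell$ intervals of the first kind, and possibly a remainder that begins at the $\ell$th point. If the remainder is present, then $\phi(y_{k+1})\le\phi(y_k)/2$, so the first relation in (\ref{scales}) is an equality. Estimate (\ref{kind2}) then applies to the remainder with $y=y_k$ and $\phi(a)/\phi(y)=2^{-\ell}\le\epsilon$. Consequently there is $k_0$ such that
\begin{equation}
 \|F_{B_k}\|\le20\,\ell\sqrt\epsilon+35\,\epsilon\qquad(k\ge k_0).
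 \label{block}
\end{equation}

\subsubsection{Relaxation criterion}

By (\ref{F}), $F$ is the sum of $F_{[0,y_{k_0})}$ and the functions $F_{B_k}$ with $k\ge k_0$. For large $t$, Eqs.~(\ref{visits}), (\ref{restart}) and (\ref{block}) give
\begin{equation}
 |\mu(t)-\nu|\le2U(y_{k_0})H(t,y_{k_0})
 +1030\,(20\,\ell\sqrt\epsilon+35\,\epsilon).
\end{equation}
The first term tends to zero as $t\to\infty$ by (\ref{hit2}). We then let $\epsilon$ decrease to $\eta$. For $\eta\ge1$ we simply use $|\mu-\nu|\le2$. Recalling (\ref{lower}), we arrive at the main result. \emph{There is an absolute constant $C$ such that, for all densities $p^\pm$ with $\bar\tau_++\bar\tau_-=\infty$ and all $\nu\in[-1,1]$,}
\begin{equation}
 \frac\eta2\ \le\ \limsup_{t\to\infty}|\mu(t)-\nu|\ \le\
 C\sqrt\eta\,\ln\frac4\eta,
 \label{main}
\end{equation}
\emph{where the right side is zero at $\eta=0$. In particular, $\mu(t)\to\nu$ if and only if}
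\begin{equation}
 \sup_{x\ge0}\bigg|\int_x^{x+y}dt\,[(1-\nu)V_+(t)-(1+\nu)V_-(t)]\bigg|
 =o\big(m_+(y)+m_-(y)\big)
 \label{crit}
\end{equation}
\emph{as $y\to\infty$.} Together with the classical finite-mean case, this settles the existence of the final state for every pair of waiting time densities.

\subsection{Special cases}

For $\nu=\pm1$ the integrand in (\ref{crit}) has constant sign and nonincreasing modulus, so the supremum is attained at $x=0$. Complete polarization is therefore decided by the truncated means alone:
\begin{equation}
 \mu(t)\to-1\iff\frac{m_+(t)}{m_-(t)}\to0,\qquad
 \mu(t)\to1\iff\frac{m_-(t)}{m_+(t)}\to0.
 \label{polar}
\end{equation}

For general $\nu$, the choice $x=0$ gives the necessary condition
\begin{equation}
 \frac{m_+(t)-m_-(t)}{m_+(t)+m_-(t)}\to\nu.
 \label{means}
\end{equation}
It is also sufficient whenever $\lim_{L\to\infty}\limsup_{y\to\infty}\phi(Ly)/\phi(y)=0$. Indeed, (\ref{means}) says that $\int_0^z dt\,w(t)=o(m(z))$. As $m((L+1)y)\le(L+1)m(y)$, the integrals in (\ref{eta2}) with $x\le Ly$ are uniformly $o(m(y))$. Those with $x>Ly$ are at most $2y\phi(Ly)$ in modulus, and so $\eta=0$.

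Because $1-p_s^\pm=s^2\int_0^\infty dt\,e^{-st}m_\pm(t)$, Eqs.~(\ref{mu}) and (\ref{means}) always imply that $s\mu_s\to\nu$ as $s\to0$. Nevertheless, the system may fail to relax. To see this, put $x_k=4^{k^2}$ and $d_k=x_k/k$, and take
\begin{equation}
 p^+=\sum_{k\ge1}2^{-k}\,\mathbf 1_{[x_k,\,x_k+1]},\qquad
 p^-=\sum_{k\ge1}2^{-k}\,\mathbf 1_{[x_k+d_k,\,x_k+d_k+1]}.
 \label{example}
\end{equation}
For $x_k\le t<x_{k+1}$ we have $m_+(t)\ge2^{1-k}x_k$ and
\[
 0\le m_-(t)-m_+(t)\le\sum_{j\le k}2^{-j}d_j\sim2^{-k}x_k/k.
\]
Hence (\ref{means}) holds with $\nu=0$, and zero is the only possible limit of $\mu(t)$. However,
\[
 \int_{x_k}^{x_k+d_k}dt\,(V_--V_+)\ge2^{-k}(d_k-1),\qquad
 m_\pm(d_k)\le3x_{k-1}+2^{1-k}d_k\sim2^{1-k}d_k.
\]
Thus $\eta\ge1/4$, and (\ref{main}) gives $\limsup|\mu(t)|\ge1/8$. This system has no final state, although $s\mu_s\to0$. The supremum over $x$ in (\ref{crit}) therefore cannot be omitted.

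\section{Relaxation laws}
\label{Laws}

\subsection{Exact results}

We first show that heavy tails need not slow down a biased system. Let $g$ be any probability density on $(0,\infty)$, with exceedance probability $G$, and let $0<r<1$. In dimensionless time, define
\begin{equation}
 p_s^-=\frac{r\,g_s}{s+r},\qquad
 p_s^+=\frac{1-r}{s+1-rg_s}
 =\sum_{n\ge0}\frac{(1-r)\,r^ng_s^n}{(s+1)^{n+1}}.
 \label{Debye_p}
\end{equation}
Both are Laplace transforms of probability densities: the first is a convolution and the second is a geometric mixture of convolutions. Their tails satisfy $V_-\ge G$ and $V_+\ge rG$, so they can be arbitrarily heavy. Direct calculation gives
\begin{equation}
 1-p_s^+=\frac{s+r-rg_s}{s+1-rg_s},\qquad
 1-p_s^+p_s^-=\frac{s+1}{s+r}\,(1-p_s^+).
\end{equation}
The density $g$ then cancels from (\ref{mu}), and
\begin{equation}
 \mu(t)=2r-1+2(1-r)e^{-t}.
 \label{Debye}
\end{equation}
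If $G$ is regularly varying, the tail formula for geometric sums \cite{FKZ} gives $V_-\sim G$ and $V_+\sim rG/(1-r)$. At $r=1/2$ the two tails are asymptotically equal, and yet $\mu(t)=e^{-t}$. Thus the slow and superslow laws of Ref.~\cite{DB} do not extend to all systems with $V_+\sim V_-$.

\subsection{Asymptotic results}

In view of this example, we consider the speed of relaxation in two situations: the densities coincide, or the down-state tail dominates.

\subsubsection{Unbiased relaxation}

Let $p^\pm=p$ and $V_\pm=V$, with $V(t)>0$ for all $t\ge0$. The mean may be finite or infinite. The distribution is called subexponential if $Q(t)\sim2V(t)$. This property implies $V(t+1)\sim V(t)$, and it holds for regularly varying, lognormal and stretched exponential tails \cite{FKZ}. Its sufficiency for the law below is an instance of the theory of analytic functions of measures \cite{CNW,RoSg}. We give a short direct derivation, which also yields a converse.

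Equation (\ref{mu}) now reads $\mu+p*\mu=V$ \cite{DB}. For the locally bounded function $h=\mu/V$ it becomes
\begin{equation}
 h+p*h=1-\xi,\qquad
 \xi(t)=\int_0^t d\tau\,p(\tau)\,h(t-\tau)
 \bigg[\frac{V(t-\tau)}{V(t)}-1\bigg].
 \label{h}
\end{equation}
The bracket is nonnegative, and its total weight is
\begin{equation}
 \sigma(t)=\int_0^t d\tau\,p(\tau)\bigg[\frac{V(t-\tau)}{V(t)}-1\bigg]
 =\frac{Q(t)}{V(t)}-2+V(t).
\end{equation}
Subexponentiality is therefore equivalent to $\sigma(t)\to0$.

Since $p$ is a probability density, $1+p_s\ne0$ for $\mathrm{Re}\,s\ge0$. The Paley--Wiener theorem \cite{GLS} states that in this case $1/(1+p_s)=1-K_s$ for some $K\in L^1(0,\infty)$. Setting $s=0$ gives $\int_0^\infty dt\,K(t)=1/2$, and (\ref{h}) gives
\begin{equation}
 h=(1-\xi)-K*(1-\xi).
 \label{h2}
\end{equation}
Suppose that $\sigma\to0$, and let $h^*(t)=\sup_{z\le t}|h(z)|$. We have $|\xi|\le\sigma h^*$, and $(1+\|K\|_1)\sigma\le1/2$ at large times. Equation (\ref{h2}) then gives $h^*(t)\le\mathrm{const}+h^*(t)/2$. Hence $h$ is bounded and $\xi\to0$, and (\ref{h2}) shows that $h\to1/2$.

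Conversely, suppose that $h\to1/2$ and $V(t+1)\sim V(t)$. Then $\xi\to0$ by (\ref{h}). Choose $A$ such that $h\ge1/4$ on $[A,\infty)$. The range $t-\tau<A$ contributes $O([V(t-A)-V(t)]/V(t))=o(1)$ to both $\xi$ and $\sigma$. Therefore $0\le\sigma\le4\xi+o(1)\to0$.

Thus \emph{the waiting time distribution is subexponential if and only if}
\begin{equation}
 \mu(t)\sim\tfrac12V(t)\quad\text{and}\quad\mu(t+1)\sim\mu(t)
 \qquad(t\to\infty).
 \label{unbiased}
\end{equation}
Both asymptotic laws of Ref.~\cite{DB} are special cases, and no monotonicity of $\mu$ is needed for them.

\subsubsection{Biased relaxation}

Let $V_-$ and $V_+$ be regularly varying with indices $-\alpha$ and $-\beta$, where $0\le\alpha\le\beta<1$, and let $V_+=o(V_-)$. A zero index corresponds to a superheavy tail. No local condition is imposed on the densities. By (\ref{polar}), $\mu(t)\to-1$. We put
\begin{equation}
 R=\frac{V_+}{V_-},\qquad \chi=\frac{V_+}{V_-^2},\qquad
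 \kappa=\frac{\Gamma(1-\beta)}{\Gamma(1-\alpha)\Gamma(1+\alpha-\beta)}.
\end{equation}
Formal inversion of (\ref{mu}) suggests $P_+\sim\kappa R$ (cf.\ Ref.~\cite{BD}). We will see that the validity of this law depends on
\begin{equation}
 \Lambda(\delta,t)=\int_0^{\delta t}dz\,q(t-z)\chi(z),\qquad 0<\delta<\tfrac12.
\end{equation}
We call a function of $\delta$ and $t$ negligible if its ratio to $R(t)$ vanishes under $\lim_{\delta\to0}\limsup_{t\to\infty}$. The form of $\Lambda$, the separation of small and large numbers of cycles, and condition (\ref{thresh}) below are modeled on Ref.~\cite{CaDo}. That work concerns the renewal measure of bounded intervals at $\alpha>0$. Below, $c$ and $C$ are positive constants that may depend on $p^\pm$, and subscripts indicate further dependence.

The inequalities $V_-(t)\le Q(t)\le V_-((1-\delta)t)+V_+(\delta t)$ show that $Q\sim V_-$. Karamata's theorems \cite{BGT}, applied to the monotone functions $U$ and $Q$, give
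\begin{equation}
 U(t)V_-(t)\to\frac1{\Gamma(1-\alpha)\Gamma(1+\alpha)},\qquad
 \frac{\int_0^t dy\,y\,q(y)}{tV_-(t)}\to\frac\alpha{1-\alpha}.
 \label{Kar}
\end{equation}
Let $D(\delta,t)$ be the part of $P_+(t)=\int U(dx)V_+(t-x)$ that comes from $t-x<\delta t$. By (\ref{Kar}) and the uniform convergence theorem for regularly varying functions,
\begin{equation}
 P_+(t)-D(\delta,t)\sim V_+(t)U(t)\int_{[0,1-\delta]}
 \frac{d(u^\alpha)}{(1-u)^\beta}\sim\kappa_\delta R(t).
 \label{bulk}
\end{equation}
Here $d(u^0)$ means a unit mass at zero, and the beta integral shows that $\kappa_\delta\to\kappa$ as $\delta\to0$. Hence $P_+\sim\kappa R$ if and only if $D$ is negligible.

To bound $D$ from below, keep only the paths in which one completed cycle has duration $t-z$ with $z<\delta t$, while the completed cycles before it and those after it each have total duration at most $z/2$. A path contains at most one such cycle, because its duration exceeds $t/2$. Therefore
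\begin{equation}
 D(\delta,t)\ge\int_0^{\delta t}dz\,q(t-z)\,U(z/2)^2\,V_+(z)
 \ge c\,\Lambda(\delta,t).
 \label{Dlow}
\end{equation}

For the upper bound, let $v_n(t)=\langle V_+(t-S_n)\rangle$, so that $P_+=\sum_{n\ge0}v_n$ and $P_+*U=\sum_{n\ge1}nv_{n-1}$. Introduce the finite quantity $M(t)=\sup_{0\le z\le t}P_+(z)/R(z)$. In the double integral $(V_+*U*U)(z)$, at least one of the two integration variables does not exceed $z/2$. By symmetry,
\begin{equation}
 (P_+*U)(z)\le2\int_{[0,z/2]}U(dx)P_+(z-x)\le CM(z)\chi(z).
 \label{sym}
\end{equation}

Fix $\gamma,\epsilon\in(0,1/2)$. Put $n_0=\lceil\epsilon/V_-(t)\rceil$ if $\alpha>0$, and $n_0=\infty$ if $\alpha=0$. Only points $S_n>t/2$ contribute to $D$. Since the cycles are identically distributed,
\[
 \langle S_nV_+(t-S_n)\rangle=n\int_0^t dz\,(t-z)\,q(t-z)\,v_{n-1}(z).
\]
The terms of $D$ with $n<n_0$ thus add up to at most
\begin{equation}
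 \frac2t\int_0^t dz\,(t-z)\,q(t-z)\min\{(P_+*U)(z),\,n_0P_+(z)\}.
\end{equation}
By (\ref{sym}), the range $z<\gamma t$ contributes at most $CM(t)\Lambda(\gamma,t)$. For $z\ge\gamma t$ the minimum is at most $C_\gamma M(t)R(t)\min\{1/V_-(t),n_0\}$. By the second limit in (\ref{Kar}), this range contributes at most $C_\gamma M(t)R(t)[\epsilon+o(1)]$, both for $\alpha>0$ and for $\alpha=0$.

Terms with $n\ge n_0$ occur only for $\alpha>0$. Stone's local limit theorem \cite{Sto} implies that $\sup_x\Pr\{S_n\in[x,x+1]\}\le C/a_n$, where $nQ(a_n)\to1$. Here $a_{n_0}\sim\epsilon^{1/\alpha}t$. The measure $\sum_{n\ge n_0}\Pr\{S_n\in\cdot\,\}$ is the convolution of $U$ with the distribution of $S_{n_0}$, so it assigns at most $C_\epsilon U(t)/t$ to each unit interval below $t$. For large $t$, its contribution to $D$ is at most $C_\epsilon U(t)[1+m_+(\delta t)]/t\le C'_\epsilon\delta^{1-\beta}R(t)$. Altogether,
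\begin{equation}
 \frac{D(\delta,t)}{R(t)}\le M(t)\bigg[C\frac{\Lambda(\gamma,t)}{R(t)}
 +C_\gamma\epsilon+o(1)\bigg]+C'_\epsilon\delta^{1-\beta}.
 \label{Dup}
\end{equation}

Suppose that $\Lambda$ is negligible. By choosing first $\gamma$, then $\epsilon$ and then $\delta$, we can make the bracket and the last term as small as we wish at large $t$. When the bracket is below $1/2$, Eqs.~(\ref{bulk}) and (\ref{Dup}) give $M(t)\le\mathrm{const}+M(t)/2$, so $M$ is bounded. Then (\ref{Dup}) shows that $D$ is negligible. The converse follows from (\ref{Dlow}). We conclude that
\begin{equation}
 1+\mu(t)\sim2\kappa\,\frac{V_+(t)}{V_-(t)}
 \quad\iff\quad
 \lim_{\delta\to0}\limsup_{t\to\infty}\frac{\Lambda(\delta,t)}{R(t)}=0.
 \label{biased}
\end{equation}

The condition holds if $p^\pm(t)=O(V_-(t)/t)$, which covers the densities of Ref.~\cite{DB} with indices below one. In that case $q(t)=O(V_-(t)/t)$, and $\limsup_t\Lambda/R\le C\delta^{1+2\alpha-\beta}$. It also holds, for arbitrary densities, if
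\begin{equation}
 \sup_{0\le z\le t}\frac{V_+(z)}{V_-(z)^2}
 =O\bigg(\frac{V_+(t)}{V_-(t)^2}\bigg),
 \label{thresh}
\end{equation}
because then $\Lambda(\delta,t)\le C\chi(t)[Q((1-\delta)t)-Q(t)]$.

Condition (\ref{thresh}) cannot be weakened. If it fails, there are $z_k\le t_k$ with $\chi(z_k)/\chi(t_k)\to\infty$. Continuity and regular variation of $\chi$ force $t_k\to\infty$ and $z_k/t_k\to0$. Fix $z_0$ with $V_+(z_0/2)\le1/2$. Replacing $z_k$ by $\max(z_k,z_0)$ and passing to a subsequence, we may assume that
\[
 z_0\le z_k<t_k/4,\quad \chi(z_k)\ge k^2\chi(t_k),\quad
 V_-(t_1)<1/4,\quad V_-(t_{k+1})\le V_-(t_k)/2.
\]
For each $k$, remove the probability $V_-(t_k)/k$ from $p^-$ on a fixed bounded interval and spread it uniformly over $[t_k-2z_k,t_k-z_k]$. The total probability moved is below $1/2$, and $V_-$ changes only by $o(V_-)$. With probability at least $V_-(t_k)/(2k)$, the new cycle duration lies in $[t_k-2z_k,t_k-z_k/2]$. Hence, for each $\delta$ and all large $k$,
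\[
 \Lambda(\delta,t_k)\ge c\,\chi(z_k)V_-(t_k)/k\ge c\,kR(t_k),
\]
and the law (\ref{biased}) fails for the modified system.

Thus \emph{the law (\ref{biased}) holds for all densities with given asymptotics of $V_\pm$ if and only if (\ref{thresh}) is satisfied.} For pure power-law tails this means $\beta\le2\alpha$. For superheavy tails $V_\pm(t)\sim c_\pm(\ln t)^{-b_\pm}$ with $b_+>b_->0$ it means $b_+\le2b_-$.

\section{Conclusions}
\label{Concl}

We have determined, for arbitrary waiting time densities, when a two-state system relaxes and what its final state is. If the mean cycle is infinite, the answer is the criterion (\ref{crit}). Its derivation rests on the fact that a renewal sequence visits on average a bounded number of scales, with a bound independent of the distribution. The criterion reduces to a comparison of truncated means for completely polarized final states, but not in general for partially polarized ones. The estimate (\ref{main}) also controls the residual oscillations; we do not claim that its upper bound is optimal.

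The speed of relaxation is more sensitive to the waiting times than the final state is. Among distributions with $V(t+1)\sim V(t)$, the unbiased law $\mu\sim V/2$ holds exactly for the subexponential ones. For regularly varying tails with indices below one and a dominant down state, the biased law holds exactly under condition (\ref{biased}), and it follows from the tail asymptotics alone exactly under (\ref{thresh}). When the two tails are comparable, even superheavy tails are compatible with purely exponential relaxation.

\end{document}
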